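\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\M}{\operatorname{M}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\tr}{\operatorname{tr}}
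\newcommand{\Var}{\textit{Var}}
\newcommand{\RF}{\textit{RF}}
\newcommand{\numberedpar}{%
  \par\refstepcounter{equation}\medskip\noindent{\bf\theequation. }}

\begin{document}

\title[PI-rings and regular functions]%
{Polynomial identity rings as rings of all regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reichstein and Vonessen realized every finitely generated prime
PI-algebra as a ring of matrix-valued functions on a variety. We give a
geometric description of the functions that occur. A finitely generated
left Noetherian algebra is the ring of \emph{all} equivariant regular
matrix-valued functions on its representation varieties that respect
direct sums if and only if it satisfies a polynomial identity. For prime
algebras of PI-degree $n$, the Noetherian hypothesis can be dropped if
and only if $n \le 2$. With a bound on the degrees of the functions, the
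description holds for every finitely generated residually
finite-dimensional algebra. The resulting equivalences of categories
include all algebra homomorphisms and are valid in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An affine variety is determined by its coordinate ring, and this ring can
in turn be read off from the geometry: it consists of all morphisms from
the variety to the affine line. Reichstein and Vonessen~\cite{RV} extended
the first of these facts to prime algebras satisfying a polynomial identity
(PI-algebras). The subject of this paper is the second.

We begin by recalling their result and introducing the objects that we will
use. The base field $k$ is algebraically closed, of arbitrary
characteristic. Algebras and their homomorphisms are unital, varieties are
reduced, and $\M_n = \M_n(k)$. Let $U_{m,n} \subset (\M_n)^m$ be the set
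of $m$-tuples that generate the algebra $\M_n$. An \emph{$n$-variety} is a
closed subvariety $X \subset U_{m,n}$ stable under conjugation by $\PGL_n$,
and $k_n[X]$ is the algebra of maps $X \lra \M_n$ given by non-commutative
polynomials. By~\cite[Theorem 1.1]{RV}, as corrected and extended to prime
characteristic by Vonessen~\cite[Theorem II.1.1]{V}, the category of
irreducible $n$-varieties is dual to a category whose objects are the
finitely generated prime algebras of PI-degree $n$.

For $n \ge 2$ the morphisms on both sides of this duality are restricted.
On the geometric side they are \emph{defined} to be the maps given by
non-commutative polynomials, and an equivariant morphism of varieties need
not be of this form~\cite[Example 3.3]{RV}. On the algebraic side one has to
discard every homomorphism that fails to pull back surjections onto $\M_n$
to surjections~\cite[Section II.6]{V}. We will remove both restrictions, as
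well as the primeness assumption, by using matrices of different sizes at
the same time.

Let $\bbM^m$ be the disjoint union of the spaces $(\M_d)^m$, $d \ge 1$. A
\emph{matrix variety} $X \subset \bbM^m$ is the zero locus of a subset of
the free algebra $k\{x_1, \dots, x_m\}$. Its $d$th \emph{level} is the
affine variety $X(d) = X \cap (\M_d)^m$. Thus the finite-dimensional
representations of a finitely generated algebra $R$ form a matrix variety
$\Rep R$. A \emph{regular map} $f \colon X \lra Y$ is a sequence of
$\PGL_d$-equivariant morphisms of varieties $X(d) \lra Y(d)$ such that
\[ f(a \oplus b) = f(a) \oplus f(b) \qquad \text{for all } a, b \in X . \]
The regular maps $X \lra \bbM^1$ are called \emph{regular functions}; they
form an algebra $\calO(X)$. We say that $f$ has \emph{degree $\le N$} if on
each level its entries can be written as ordinary commutative polynomials
of degree $\le N$ in the matrix entries. If this holds for some $N$, then
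$f$ has \emph{bounded degree}. The regular functions of bounded degree form
a subalgebra $\calO_b(X)$ of $\calO(X)$. Non-commutative polynomials play no
part in these definitions of maps and functions. Denote by

\smallskip
$\Var_b$ the category of matrix varieties and regular maps of bounded
degree, and by

\smallskip
$\RF$ the category of finitely generated residually finite-dimensional
algebras and all algebra homomorphisms.

\begin{thm} \label{thm1}
The functors $X \mapsto \calO_b(X)$ and $R \mapsto \Rep R$ are mutually
quasi-inverse contravariant equivalences between $\Var_b$ and $\RF$.
\end{thm}

Every finitely generated semiprime PI-algebra lies in $\RF$, and the duality
of~\cite{RV,V} is the restriction of Theorem~\ref{thm1} to a subcategory;
see Remark~\ref{rem.RV}. The proof, in Section~\ref{sect.bounded}, is
elementary. The substantial question is whether the bound on the degree can
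be omitted. We write $R = \calO(\Rep R)$ if the evaluation map
$R \lra \calO(\Rep R)$ is bijective. Our main result is the following.

\begin{thm} \label{thm2}
Let $R$ be a finitely generated left Noetherian algebra. Then
$R = \calO(\Rep R)$ if and only if $R$ satisfies a polynomial identity.
Consequently, $\Rep$ is a fully faithful contravariant functor from finitely
generated left Noetherian PI-algebras, with all homomorphisms, to matrix
varieties, with all regular maps.
\end{thm}

Here $R$ may have nilpotent ideals, although the levels of $\Rep R$ are
reduced. Nor does $R$ have to be a finite module over a commutative subring;
this can fail even if $R$ is prime~\cite{Sa}. Theorem~\ref{thm2} is proved
in Sections~\ref{sect.families} and~\ref{sect.noeth}.

The algebras considered in~\cite{RV} need not be Noetherian. The next
theorem determines the degrees $n$ in which the conclusion of
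Theorem~\ref{thm2} holds for all of them.

\begin{thm} \label{thm3}
For an integer $n \ge 1$ the following are equivalent.
\begin{itemize}
\item[\upshape(a)] $R = \calO(\Rep R)$ for every finitely generated prime
algebra $R$ of PI-degree~$n$.
\item[\upshape(b)] Two finitely generated prime algebras of PI-degree $n$
are isomorphic whenever there are mutually inverse regular maps between
their matrix varieties.
\item[\upshape(c)] $n \le 2$.
\end{itemize}
\end{thm}

Thus for every $n \ge 3$ the degree condition in Theorem~\ref{thm1} is
needed even to classify prime algebras up to isomorphism. For the proof, see
Sections~\ref{sect.two} and~\ref{sect.three}. The equality
$R = \calO(\Rep R)$ does hold for rings of generic matrices of every size;
see Corollary~\ref{cor.graded}.

In the prime Noetherian case finitely many levels are enough to recognize
the coordinate ring of~\cite{RV}. For an $n$-variety $X$, let $X^\infty$ be
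the smallest matrix variety containing $X$.

\begin{thm} \label{thm4}
Let $X$ be an irreducible $n$-variety such that $k_n[X]$ is left Noetherian.
Then there is an integer $d \ge n$ with the following property. A morphism
$X \lra \M_n$ belongs to $k_n[X]$ if and only if it extends to a sequence of
equivariant morphisms $X^\infty(j) \lra \M_j$, $1 \le j \le d$, that
respects direct sums.
\end{thm}

This is proved in Section~\ref{sect.finite}. In Section~\ref{sect.bir},
which is independent of the others, we show that the birational
duality~\cite[Theorem 1.2]{RV} also holds in prime characteristic. This
answers the four questions at the end of the introduction of~\cite{V}.

Maps that respect similarities and direct sums are the basic objects of free
function theory~\cite{KV}, and the idea of recovering an algebra from such
functions on its representations goes back to Takesaki's duality for
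$C^*$-algebras~\cite{Ta}. For $X = \bbM^m$, the description of $\calO_b(X)$
is due to Kaliuzhnyi-Verbovetskyi and Vinnikov~\cite[Theorem 6.1]{KV}; see
Klep and \v{S}penko~\cite{KS} for another proof. The easy ``only if'' part
of Theorem~\ref{thm2} adapts an example in~\cite[Chapter 6]{KV}. The
rescaling argument in Section~\ref{sect.bounded} is modeled on one used for
bounded holomorphic functions by Agler and McCarthy~\cite{AM}. Analytic
counterparts of the isomorphism problem are studied in~\cite{SSS,SSSS}. On
the algebraic side, Procesi~\cite{P} recovered a Cayley--Hamilton algebra
with trace, in characteristic zero, from its scheme of trace-preserving
representations. Our algebras carry no trace, and much of the work consists
in distinguishing an algebra from its trace ring. Finally, the injectivity
of $R \lra \calO(\Rep R)$ in Theorem~\ref{thm2} is a known consequence of
Anan'in's representability theorem~\cite{An}; the new assertion is
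surjectivity.

\section{Preliminaries}

Here we list the known results that we will use. Modules are left modules.
An ideal or submodule is \emph{cofinite} if it has finite codimension
over~$k$. A module is \emph{residually finite-dimensional} if its cofinite
submodules intersect in zero.

\numberedpar{\bf Ring theory.}
We need the following facts about PI-rings and Noetherian rings.

\begin{prop} \label{prop.ring}
{\upshape(a)} The simple modules of a finitely generated PI-algebra $R$ have
bounded finite dimension. If $R$ is semiprime, their annihilators intersect
in zero.

\smallskip
{\upshape(b)} Let $R$ be a finitely generated prime left Noetherian
PI-algebra. Inverting its non-zero central elements yields a central simple
algebra $Q$. The trace ring of $R$ has the form $T = RZ \subset Q$, where
$Z$ is a finitely generated subalgebra of the center of $Q$, and $T$ is a
finitely generated module over $Z$ and over~$R$.

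\smallskip
{\upshape(c)} If $M$ is a finitely generated faithful module over a left
Noetherian PI-ring $S$, then $S$ is isomorphic to a submodule of $M^j$ for
some $j$.

\smallskip
{\upshape(d)} In a left Noetherian ring, the elements whose left annihilator
is an essential left ideal form a nilpotent ideal.

\smallskip
{\upshape(e)} If a left Noetherian ring is generated, as a module over a
subring $S$, by finitely many central elements, then $S$ is left Noetherian.
\end{prop}

\begin{proof}
For (a) see~\cite{AP}, and for (b) see~\cite[13.6.5 and 13.9.11]{MR}.
Part~(c) is Cauchon's theorem on fully bounded
rings~\cite[Chapter 9]{GW}, which applies by~\cite[13.6.6]{MR}. Part~(d)
is~\cite[2.3.4]{MR}, and (e) is a theorem of Formanek and
Jategaonkar~\cite{FJ}.
\end{proof}

\numberedpar{\bf Commutative algebra.}
Let $D$ be a finitely generated commutative algebra. For a finitely
generated $D$-module $W$ we set
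\[ \widetilde{W} = \varprojlim W/\fa W , \]
where $\fa$ ranges over the cofinite ideals of $D$. The letter $\fm$ will
always denote a maximal ideal of $D$.

\begin{lem} \label{lem.comm}
Let $W \subset W'$ be finitely generated $D$-modules.
\begin{itemize}
\item[\upshape(a)] The maps $W' \lra \widetilde{W'}$ and
$\widetilde{W} \lra \widetilde{W'}$ are injective, and
$\widetilde{W} \cap W' = W$.
\item[\upshape(b)] There is an $e$ such that
$W \cap \fm^N W' \subset \fm^{N-e} W$ for all $\fm$ and all $N \ge e$.
\item[\upshape(c)] $\bigcap_{\fm} (W + \fm^N W') = W$ for all sufficiently
large $N$.
\end{itemize}
\end{lem}

\begin{proof}
(a) follows from the Artin--Rees lemma and from Krull's intersection theorem
for $W'$ and $W'/W$. Part~(b) is the uniform Artin--Rees theorem of Duncan
and O'Carroll~\cite{DO}.

(c) We may assume $W = 0$, and we induct on the length of a prime filtration
of $W'$. Suppose $W'/W'' \simeq D/\mathfrak p$ is its top factor. Since
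$D/\mathfrak p$ has zero Jacobson radical,
$\bigcap_\fm \fm^N W' \subset W''$. By~(b) this intersection lies in
$\bigcap_\fm \fm^{N-e} W''$, which is zero for large $N$.
\end{proof}

\section{First properties of regular functions}

Let $R$ be an algebra with generators $a_1, \dots, a_m$. We identify a
representation $\rho \colon R \lra \M_d$ with the point
$(\rho(a_1), \dots, \rho(a_m))$ of $\bbM^m$. A homomorphism $R \lra S$ of
finitely generated algebras induces a regular map $\Rep S \lra \Rep R$ of
bounded degree. In particular, the choice of generators is immaterial.

\begin{defn}
A \emph{regular function of height $d$} on a matrix variety $X$ is a
sequence of equivariant morphisms $X(j) \lra \M_j$, $1 \le j \le d$, that
respects direct sums of total size at most $d$.
\end{defn}

By equivariance, a regular function $f$ of height $d$ on $\Rep R$ defines a
linear operator on every $R$-module of dimension $\le d$, independently of
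the choice of a basis. We denote this operator by $f$ as well.

\begin{lem} \label{lem.nat}
Let $f$ have height $d$, and let $\gamma \colon V \lra V'$ be a homomorphism
of $R$-modules with $\dim V + \dim V' \le d$. Then $\gamma f = f \gamma$.
\end{lem}

\begin{proof}
The operator $f \oplus f$ on $V \oplus V'$ commutes with the module
automorphism $(v, v') \mapsto (v, v' + \gamma(v))$.
\end{proof}

For an $R$-module $M$, let $\widehat{M} = \varprojlim M/L$, where $L$ ranges
over the cofinite submodules. When $M = R$ it suffices to use cofinite
two-sided ideals $K$. Given $f \in \calO(\Rep R)$, put
$f_K = f \cdot 1 \in R/K$. By Lemma~\ref{lem.nat}, $f$ acts as $f_K$ on
every finite-dimensional $R/K$-module. Hence $f \mapsto (f_K)$ is an
embedding
\[ \calO(\Rep R) \subset \widehat{R} , \]
which we will treat as an inclusion.

\begin{prop} \label{prop.nec}
Let $R$ be a finitely generated algebra with $R = \calO(\Rep R)$. Then for
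some $d$ the representations of dimension $\le d$ separate the elements
of~$R$. In particular, $R$ is a PI-algebra.
\end{prop}

\begin{proof}
Let $J_d$ be the ideal of elements of $R$ vanishing on the first $d$ levels.
By assumption $\bigcap_d J_d = 0$. If no $J_d$ is zero, we can find
$d_1 < d_2 < \cdots$ and $r_i \in J_{d_i} \setminus J_{d_{i+1}}$. For any
sequence of scalars $(c_i)$, the sum $\sum_i c_i r_i$ is finite on each
level, and so is a regular function. If $c_i$ is the first non-zero
coefficient, this function agrees with $c_i r_i$ on the first $d_{i+1}$
levels, and so is non-zero. Thus $\calO(\Rep R)$ has uncountable dimension,
whereas $R$ has countable dimension, a contradiction.
\end{proof}

\section{Regular maps of bounded degree} \label{sect.bounded}

Let $R_{\le N}$ be the span of the words of length $\le N$ in the generators
of $R$.

\begin{prop} \label{prop.bounded}
Every regular function $f$ of degree $\le N$ on $\Rep R$ is given by an
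element of $R_{\le N}$.
\end{prop}

\begin{proof}
Let $K \ne R$ be a cofinite ideal, $V = R/K$, and $V_l$ the image of
$R_{\le l}$ in $V$. Choose a basis $v_1 = 1, v_2, \dots, v_d$ of $V$ that
contains a basis of each $V_l$, and let $w(i)$ be the least $l$ with
$v_i \in V_l$. In this basis $V$ is given by a point $a \in \Rep R$. The
$(i,j)$-entry of each component of $a$ vanishes if $w(i) > w(j) + 1$.

Let $\lambda(t)$ be the diagonal matrix with entries $t^{w(i)}$. The entries
of $\lambda(t) a \lambda(t)^{-1}$ are Laurent polynomials in $t$ with
exponents $\le 1$. Hence the entries of
\[ \lambda(t) f(a) \lambda(t)^{-1}
   = f\bigl(\lambda(t) a \lambda(t)^{-1}\bigr) \]
only involve exponents $\le N$. The first column shows that
$f(a)_{i1} = 0$ whenever $w(i) > N$. That is, $f_K \in V_N$.

The sets $A_K = \{ r \in R_{\le N} \mid r + K = f_K \}$ are therefore
non-empty affine subspaces of a finite-dimensional space, and
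$A_{K \cap K'} \subset A_K \cap A_{K'}$. An $A_K$ of least dimension is
contained in all the others, and any of its elements represents $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $X \subset \bbM^m$ be a matrix variety and $I(X)$ its ideal in the free
algebra. Then $X$ is the zero locus of $I(X)$, so $X = \Rep R$ for the
residually finite-dimensional algebra $R = k\{x_1, \dots, x_m\}/I(X)$. For
every $R$ in $\RF$, the natural map $R \lra \calO_b(\Rep R)$ is injective by
definition and surjective by Proposition~\ref{prop.bounded}.

It remains to show that, for $R$ and $S$ in $\RF$, a regular map
$f \colon \Rep R \lra \Rep S$ of bounded degree is induced by a unique
homomorphism $S \lra R$. Composition with $f$ is a homomorphism
$S = \calO_b(\Rep S) \lra \calO_b(\Rep R) = R$. It sends the generators of
$S$ to the components of $f$, so it induces $f$, and no other homomorphism
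does.
\end{proof}

\begin{remark} \label{rem.RV}
For an $n$-variety $X \subset U_{m,n}$ we have $X^\infty = \Rep k_n[X]$, and
so $k_n[X] = \calO_b(X^\infty)$. Moreover, $X = X^\infty \cap U_{m,n}$ is
the set of surjections $k_n[X] \lra \M_n$; see~\cite[Lemma 3.6]{RV}
and~\cite[Section II.5]{V}. Under Theorem~\ref{thm1}, the homomorphisms
$k_n[Y] \lra k_n[X]$ that preserve surjections onto $\M_n$ thus correspond
to the maps $X^\infty \lra Y^\infty$ of bounded degree that carry $X$ into
$Y$. The restrictions of these maps to $X$ are the regular maps of
$n$-varieties in the sense of~\cite{RV}. This is the duality
of~\cite[Theorem II.1.1]{V}.
\end{remark}

\begin{remark} \label{rem.ff}
If $R = \calO(\Rep R)$, then $R$ lies in $\RF$ and every regular map defined
on $\Rep R$ has bounded degree. Hence for $S$ in $\RF$, every regular map
$\Rep R \lra \Rep S$ is induced by a unique homomorphism $S \lra R$.
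\end{remark}

\begin{cor} \label{cor.graded}
Let $R = k \oplus R_1 \oplus R_2 \oplus \cdots$ be a finitely generated
graded semiprime PI-algebra, for example a ring of generic matrices. Then
$R = \calO(\Rep R)$.
\end{cor}

\begin{proof}
Choose homogeneous generators of positive degrees. The grading gives an
action of $k^*$ on $\Rep R$ that commutes with conjugation and direct sums.
Hence the component $f^{(j)}$ of weight $j$ of a regular function $f$ is a
regular function. It has degree $\le j$, so it lies in $R$. On any given
level, almost all $f^{(j)}$ vanish. By Proposition~\ref{prop.ring}(a),
finitely many levels separate the elements of $R$. So almost all $f^{(j)}$
are zero, and $f \in R$.
\end{proof}

\section{Families of modules} \label{sect.families}

In this section $R$ is any finitely generated algebra.

\begin{defn}
A \emph{family} over a polynomial ring $D = k[z_1, \dots, z_r]$ is an
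$R \otimes D$-module that is finitely generated and torsion-free over $D$.
\end{defn}

A regular function acts on each finite-dimensional quotient of a family. We
will show that these actions come from a single operator on the family
itself. We start with the free case.

\begin{lem} \label{lem.free}
Let $0 \ne h \in D$, let $U \subset \bbA^r$ be the set where $h \ne 0$, and
suppose that $R$ acts $D_h$-linearly on $E = D_h^s$. Let $f$ be a regular
function of height $\ge sN^r$ on $\Rep R$, where $N \ge 1$. There is a
unique $g \in \M_s(D_h)$ that induces $f$ on the fiber of $E$ at each point
of $U$. If $z_1, \dots, z_r$ are affine coordinates centered at a point of
$U$, and $1 \le N_i \le N$, then $g$ also induces $f$ on
$E/(z_1^{N_1}, \dots, z_r^{N_r})E$.
\end{lem}

\begin{proof}
The action of $R$ on $E$ is a morphism from $U$ to the $s$th level of
$\Rep R$, and $g$ is its composition with $f$.

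For the last assertion, choose distinct
$\lambda_1, \dots, \lambda_N \in k$ and put
\[ A = D[t]/(q_1, \dots, q_r), \qquad
   q_i = \prod_{j=1}^{N_i} (z_i - \lambda_j t) . \]
The algebra $A$ is free of rank $N_1 \cdots N_r$ over $k[t]$. Its fiber at
$t = 0$ is $D/(z_1^{N_1}, \dots, z_r^{N_r})$, and its other fibers are
reduced. The norm $\nu \in k[t]$ of $h \in A$ does not vanish at $0$, and
$h$ is invertible in $A_\nu$. Thus $E \otimes_{D_h} A_\nu$ is a free
$k[t]_\nu$-module of rank $\le sN^r$ on which $R$ acts. The operators $f$
and $g$ on its fibers are given by matrices that depend regularly on $t$.
For $t \ne 0$ the fiber is a direct sum of fibers of $E$, so the two
matrices agree. Hence they agree at $t = 0$.
\end{proof}

\begin{prop} \label{prop.family}
Let $W$ be a family over $D$.

\smallskip
{\upshape(a)} For every $c \ge 1$ there is a $d$, with
$d \ge 2 \dim W/\fm^c W$ for all $\fm$, such that the following holds. For
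each regular function $f$ of height $d$ there is a $g \in \End_D(W)$ that
induces $f$ on $W/\fm^c W$ for all $\fm$.

\smallskip
{\upshape(b)} For each $f \in \calO(\Rep R)$ there is a $g \in \End_D(W)$
that induces $f$ on $W/\fa W$ for all cofinite ideals $\fa \subset D$.
\end{prop}

\begin{proof}
(a) We may assume $r \ge 1$ and $W \ne 0$. Choose an embedding of
$D$-modules $W \subset D^s$ and $0 \ne h \in D$ with $hD^s \subset W$. Then
$R$ acts on $E = W_h = D_h^s$, though it need not preserve $D^s$. By
Lemma~\ref{lem.comm} there is an $N \ge 1$ such that
\begin{equation} \label{e.N}
W \cap \fm^N D^s \subset \fm^c W \ \text{ for all } \fm,
\qquad \bigcap_\fm (W + \fm^N D^s) = W .
\end{equation}
Put $d = 2sN^r$. Given $f$ of height $d$, let $U$ and $g \in \M_s(D_h)$ be
as in Lemma~\ref{lem.free}.

Consider any point $p \in \bbA^r$ and any line through $p$ that meets $U$.
Choose affine coordinates centered at $p$ in which this line is the
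$z_1$-axis, and put
\[ \overline{D} = D/(z_2^N, \dots, z_r^N), \qquad
   \overline{E} = E/(z_2^N, \dots, z_r^N)E . \]
The polynomial $h_0 = h(z_1, 0, \dots, 0)$ is non-zero, and $h - h_0$ is
nilpotent in $\overline{D}$. Hence $\overline{E}$ is the localization of the
free $k[z_1]$-module $\overline{D}^s$ at $h_0$. The image $\overline{W}$ of
$W$ in $\overline{E}$ is an $R \otimes D$-submodule with
$h\overline{D}^s \subset \overline{W} \subset \overline{D}^s$. It is
therefore free of rank $sN^{r-1}$ over $k[z_1]$, and
$\overline{W}_{h_0} = \overline{E}$.

Lemma~\ref{lem.free}, applied to $\overline{W}$ over $k[z_1]$, gives
$\overline{g} \in \End_{k[z_1]}(\overline{W})$ that induces $f$ on every
fiber of $\overline{W}$ and on $\overline{W}/z_1^N \overline{W}$. If
$h_0(\lambda) \ne 0$, the fiber at $\lambda$ is
$E/(z_1 - \lambda, z_2^N, \dots, z_r^N)E$, where $g$ also induces $f$. Hence
$g$ and $\overline{g}$ agree on $\overline{E}$. We conclude that
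\begin{equation} \label{e.line}
\text{$g$ preserves $\overline{W}$ and induces $f$ on
$\overline{W}/z_1^N \overline{W}$.}
\end{equation}

Let $w \in W$. By~\eqref{e.line}, the components of $g(w) \in D_h^s$
restrict to polynomials on every line that meets $U$. This forces
$g(w) \in D^s$. Indeed, suppose that a component is $\alpha/\beta$ in lowest
terms, with $\beta$ non-constant. There is a point $p$ with
$\beta(p) = 0 \ne \alpha(p)$, and the restriction of $\alpha/\beta$ to a
line joining $p$ to a point of $U$ has a pole at $p$, a contradiction.

Now let $p$ be arbitrary, with maximal ideal $\fm$, and choose a line as
above. Choose $w' \in W$ whose image in $\overline{W}/z_1^N \overline{W}$ is
obtained by applying $f$ to the image of $w$. By~\eqref{e.line},
$g(w) - w' \in \fm^N D^s$. Since $\fm$ is arbitrary, the second part
of~\eqref{e.N} gives $g(w) \in W$. The first part then gives
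$g(w) - w' \in \fm^c W$. It also shows that $W \lra W/\fm^c W$ factors
through $\overline{W}/z_1^N \overline{W}$, which has dimension $d/2$. By
Lemma~\ref{lem.nat},
\[ f \cdot (w + \fm^c W) = w' + \fm^c W = g(w) + \fm^c W , \]
as required.

\smallskip
(b) Since $\bigcap_\fm \fm W = 0$, the operator $g$ in~(a) does not depend
on $c$. Every $W/\fa W$ is a direct sum of quotients of modules of the form
$W/\fm^c W$, so $g$ induces $f$ on it.
\end{proof}

\section{Noetherian algebras} \label{sect.noeth}

In this section $R$ is a finitely generated left Noetherian PI-algebra. We
will prove a version of Theorem~\ref{thm2} for all finitely generated
$R$-modules, by d\'evissage. The passage to extensions rests on the
following lemma, a relative variant of results of Jategaonkar~\cite{J} and
of Ginn and Moss~\cite{GM} on essential extensions of modules of finite
length.

\begin{lem} \label{lem.ess}
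Let $D$ be a polynomial ring, and let $W \subset W'$ be an essential
extension of finitely generated $R \otimes D$-modules. If $W$ is finitely
generated over $D$, then so is $W'$.
\end{lem}

\begin{proof}
The ring $S = (R \otimes D)/\ann(W')$ is a left Noetherian PI-ring. By
Proposition~\ref{prop.ring}(c), it embeds in some $(W')^j$. Then
$S \cap W^j$ is an essential left ideal of $S$, finite over $D$. Let $J$ be
the largest left ideal of $S$ that is finite over $D$. It is essential, and
it is two-sided because $Js$ is finite over $D$ for every $s \in S$.

Let $K = \{ s \in S \mid Js = 0 \}$. This is an ideal, and right
multiplication embeds the $D$-module $S/K$ in $\End_D(J)$. So $S/K$ is
finite over $D$. By Proposition~\ref{prop.ring}(d), $K$ is nilpotent. Each
$K^i/K^{i+1}$ is a finitely generated $S/K$-module. Hence $S$ is finite over
$D$, and so is $W'$.
\end{proof}

\begin{cor} \label{cor.AR}
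Let $M' \subset M$ be finitely generated $R$-modules.
\begin{itemize}
\item[\upshape(a)] Every cofinite submodule $L'$ of $M'$ has the form
$L \cap M'$ for a cofinite submodule $L$ of $M$.
\item[\upshape(b)] The map $M \lra \widehat{M}$ is injective.
\item[\upshape(c)] The sequence
$0 \lra \widehat{M'} \lra \widehat{M} \lra \widehat{M/M'}$ is exact.
\end{itemize}
\end{cor}

\begin{proof}
(a) Take $L$ maximal with $L \cap M' = L'$, and apply Lemma~\ref{lem.ess},
with $D = k$, to the essential extension $M'/L' \subset M/L$.

(b) Given $0 \ne v \in M$, apply (a) to a maximal submodule of $Rv$, which
is cofinite by Proposition~\ref{prop.ring}(a).

(c) By (a), this is the inverse limit of the exact sequences
$0 \to M'/(L \cap M') \to M/L \to M/(L + M')$.
\end{proof}

\begin{cor} \label{cor.extend}
Let $M' \subset M$ be finitely generated $R$-modules and $W$ a family over
$D$. Every $R$-linear map $M' \lra W$ extends to an $R$-linear map
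$M \lra W'$, for some family $W' \supset W$ over $D$.
\end{cor}

\begin{proof}
Form the pushout of $M' \otimes D \lra W$ along the inclusion
$M' \otimes D \subset M \otimes D$. This is a finitely generated
$R \otimes D$-module containing $W$. Let $W'$ be its quotient by a submodule
that is maximal among those meeting $W$ in zero. Then $W \subset W'$ is
essential, so $W'$ is finite over $D$ by Lemma~\ref{lem.ess}. The
$D$-torsion of $W'$ is a submodule meeting $W$ in zero, so it vanishes.
\end{proof}

An $R$-linear map $\varphi$ from $M$ to a family $W$ induces a map
$\widehat{\varphi} \colon \widehat{M} \lra \widetilde{W}$, because each
$W/\fa W$ is a finite-dimensional $R$-module.

\begin{defn}
An element $\xi \in \widehat{M}$ is \emph{algebraic} if
$\widehat{\varphi}(\xi) \in W$ for every family $W$, over any polynomial
ring, and every $R$-linear map $\varphi \colon M \lra W$.
\end{defn}

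The algebraic elements form a subspace containing $M$, and they are
preserved by homomorphisms of $R$-modules.

\begin{prop} \label{prop.alg}
If $M$ is a finitely generated $R$-module, then every algebraic element of
$\widehat{M}$ lies in $M$.
\end{prop}

\begin{proof}
Call $M$ \emph{good} if the assertion holds for $M$.

\smallskip
\emph{Step 1: A submodule $M'$ of a good module $M$ is good.} An algebraic
element of $\widehat{M'} \subset \widehat{M}$ lies in $M$ and maps to zero
in $\widehat{M/M'}$. By Corollary~\ref{cor.AR}(b) it lies in $M'$.

\smallskip
\emph{Step 2: If $M'$ and $M/M'$ are good, then so is $M$.} Let
$\xi \in \widehat{M}$ be algebraic. Its image in $\widehat{M/M'}$ lies in
$M/M'$. Subtracting an element of $M$ and using Corollary~\ref{cor.AR}(c),
we may assume $\xi \in \widehat{M'}$. It suffices to show that $\xi$ is
algebraic as an element of $\widehat{M'}$. Let $\varphi \colon M' \lra W$ be
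a map to a family, and extend it to $\psi \colon M \lra W'$ by
Corollary~\ref{cor.extend}. Then
\[ \widehat{\varphi}(\xi) = \widehat{\psi}(\xi)
   \in \widetilde{W} \cap W' = W \]
by Lemma~\ref{lem.comm}(a).

\smallskip
\emph{Step 3: For a prime ideal $P$ of $R$, the trace ring $T$ of $R/P$ is
good.} By Proposition~\ref{prop.ring}(b) and Noether normalization, $T$ is a
finitely generated $R$-module and a family over a central polynomial subring
$D$. If $L \subset T$ is a cofinite $R$-submodule and $K = \ann_R(T/L)$,
then $KT \subset L$ is a cofinite $D$-submodule of $T$. So $L$ contains
$\fa T$ for some cofinite ideal $\fa \subset D$. Therefore
$\widehat{T} = \widetilde{T}$, and the claim follows by taking $\varphi$ to
be the identity map.

\smallskip
\emph{Step 4: Every finitely generated module $M \ne 0$ has a non-zero good
submodule.} Choose $0 \ne M' \subset M$ whose annihilator $P$ is maximal
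among the annihilators of non-zero submodules. Then $P$ is prime, and every
non-zero submodule of $M'$ is faithful over $R/P$. In particular, non-zero
central elements of $R/P$ act injectively on $M'$. Thus $M'$ embeds in a
finitely generated module over the central simple algebra of fractions $Q$
of $R/P$, and hence in some $Q^j$. Clearing denominators, we embed $M'$ in
$(R/P)^j \subset T^j$. By Steps 1--3, $M'$ is good.

\smallskip
By Steps 2 and 4, a maximal good submodule of $M$ is equal to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The ``only if'' part is Proposition~\ref{prop.nec}. Suppose that $R$ is a
PI-algebra. The evaluation map is injective by Corollary~\ref{cor.AR}(b).
Let $f \in \calO(\Rep R) \subset \widehat{R}$, and let
$\varphi \colon R \lra W$ be a map to a family. With $g$ as in
Proposition~\ref{prop.family}(b), we have
$\widehat{\varphi}(f) = g(\varphi(1)) \in W$. So $f$ is algebraic, and
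$f \in R$ by Proposition~\ref{prop.alg}. The last assertion follows from
Remark~\ref{rem.ff}.
\end{proof}

\begin{cor} \label{cor.bounded}
For every finitely generated $R$-module $M$ there is a $b \ge 1$ such that
the submodules of codimension $\le b$ intersect in zero.
\end{cor}

\begin{proof}
The triangular algebra
$S = \left(\begin{smallmatrix} R & M \\ 0 & k \end{smallmatrix}\right)$
is finitely generated, left Noetherian and PI. By Theorem~\ref{thm2} and
Proposition~\ref{prop.nec}, there is a $b$ such that each $0 \ne w \in M$
acts non-trivially on a vector $v$ in some $S$-module of dimension $\le b$.
Then $\{ w' \in M \mid w'v = 0 \}$ is a submodule of codimension $\le b$
that does not contain $w$.
\end{proof}

\section{Regular functions on $n$-varieties} \label{sect.finite}

We now make use of the uniform bound in Proposition~\ref{prop.family}(a).

\begin{proof}[Proof of Theorem~\ref{thm4}]
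Put $R = k_n[X]$, so that $X^\infty = \Rep R$. Elements of $R$ extend to all
levels, and only the converse needs proof. The algebra $R$ is prime;
see~\cite[Lemma 4.1]{RV} and~\cite[Section II.5]{V}. As in Step 3 above, its
trace ring $T$ is a family over a central polynomial subring $D$, and is
generated as an $R$-module by finitely many elements, say $\mu$. Let $b$ be
given by Corollary~\ref{cor.bounded} for the module $T/R$, and put
$c = \mu b^2$. Let $d$ be given by Proposition~\ref{prop.family}(a) for $T$
and $c$, enlarged if necessary so that $d \ge 2c$ and $d \ge 2n$.

Let $f$ be a regular function of height $d$, let $g \in \End_D(T)$ be the
associated operator, and put $a = g(1)$. We first show that $a \in R$. Let
$L \subset T$ be an $R$-submodule of codimension $\le b$ containing $R$, and
let $K = \ann_R(T/L)$. Then $\dim T/KT \le c$, so the $R \otimes D$-module
$T/KT$ is a direct sum of quotients of modules $T/\fm^c T$. Hence $g$
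induces $f$ on $T/KT$. Passing to $T/L$, we obtain
\[ a + L = f \cdot (1 + L) = 0 . \]
By the choice of $b$, these submodules $L$ intersect in $R$. So $a \in R$.

Choose a non-zero central $e \in R$ with $eT \subset R$, and let $p \in X$
satisfy $e(p) \ne 0$. Since $p$ is an irreducible representation, $e(p)$ is
a non-zero scalar. So $p$ extends to $T \subset R[e^{-1}]$, with $D$ acting
through some $D/\fm$. For each $v \in k^n$ there is a $T$-linear map
$T/\fm^c T \lra k^n$ sending $1$ to $v$, and Lemma~\ref{lem.nat} gives
$f(p)v = a(p)v$. These points $p$ are dense in $X$, so $f = a$ on $X$.
\end{proof}

\section{Algebras of $2 \times 2$-matrices} \label{sect.two}

For a $2 \times 2$-matrix $z$ over a commutative algebra, let
$\delta(z) = \tr(z)^2 - 4\det(z)$ be its discriminant. The following
identity will allow us to reduce to the Noetherian case.

\begin{lem} \label{lem.disc}
Let $x, y, z$ be $2 \times 2$-matrices over a commutative algebra, and let
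$\partial = [z, -]$. Then
\[ \delta(z)[x,y] = [\partial^2 x, y] + [\partial x, \partial y]
   + [x, \partial^2 y] . \]
\end{lem}

\begin{proof}
The right hand side equals $\partial^2 [x,y] - [\partial x, \partial y]$.
This is a polynomial identity in the matrix entries, so by density and
equivariance it suffices to check it over $k$, with $z$ diagonal. Then
$\partial x = (z_{11} - z_{22})(x_{12}e_{12} - x_{21}e_{21})$ and
$\delta(z) = (z_{11} - z_{22})^2$. Hence $\partial^2 [x,y]$ is $\delta(z)$
times the off-diagonal part of $[x,y]$, while
\[ -[\partial x, \partial y]
   = \delta(z)(x_{12}y_{21} - x_{21}y_{12})(e_{11} - e_{22}) \]
is $\delta(z)$ times its diagonal part.
\end{proof}

\begin{thm} \label{thm.two}
Let $C$ be a commutative algebra and $R$ a finitely generated subalgebra of
$\M_2(C)$. Then $R = \calO(\Rep R)$.
\end{thm}

\begin{proof}
Let $a_1, \dots, a_m$ generate $R$. Put $\tau_i = \tr(a_i)$,
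$\delta_i = \delta(a_i)$, and
\[ S = R[\delta_1, \dots, \delta_m] \subset
   T = R[\tau_1, \dots, \tau_m] ; \]
the inclusion holds because $\delta_i = (\tau_i - 2a_i)^2$.

We claim that $S$ is left Noetherian. By the Cayley--Hamilton theorem and
its linearization, the elements $\tau_i a_i - a_i^2$ and
$\tau_i a_j + \tau_j a_i - a_i a_j - a_j a_i$ of $T$ are scalar matrices.
Over the central subalgebra generated by them and the $\tau_i$, the ring $T$
is spanned by the products $a_{i_1} \cdots a_{i_l}$ with
$i_1 < \dots < i_l$. So $T$ is Noetherian. The relations
$\tau_i^2 = 4a_i\tau_i - 4a_i^2 + \delta_i$ show that $T$ is generated as an
$S$-module by the square-free monomials in the $\tau_i$. The claim now
follows from Proposition~\ref{prop.ring}(e). In particular $S$, and hence
$R$, is residually finite-dimensional.

Let $I$ be the ideal of $R$ generated by all commutators. By
Lemma~\ref{lem.disc}, $\delta_i I \subset I$, so $I$ is also an ideal of
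$S$. Next we claim that for each cofinite ideal $K$ of $R$ there is a
cofinite ideal $L$ of $S$ with
\begin{equation} \label{e.LK}
L \cap I \subset K .
\end{equation}
Put $\partial_i = [a_i, -]$. The operator
$\Delta_i = \partial_i^2 \otimes 1 + \partial_i \otimes \partial_i
+ 1 \otimes \partial_i^2$ on $R \otimes R$ descends to the
finite-dimensional space $R/K \otimes R/K$, where it is annihilated by a
non-zero polynomial $p_i$. By Lemma~\ref{lem.disc}, the commutator map
$R \otimes R \lra I$ carries $\Delta_i$ to multiplication by $\delta_i$.
Hence $p_i(\delta_i)[x,y] \in K$ for all $x, y \in R$, and so
$p_i(\delta_i) I \subset K$. The ideal
$\fb = KS + \sum_i p_i(\delta_i) S$ of $S$ is cofinite, and
$\fb I \subset K$. Since $I$ is a finitely generated $S$-module, $\fb I$ is
cofinite in $I$. By Corollary~\ref{cor.AR}(a), there is a cofinite left
ideal $L'$ of $S$ with $L' \cap I = \fb I$. Then $L = \ann(S/L')$
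satisfies~\eqref{e.LK}.

Now let $f \in \calO(\Rep R)$. Applying Theorem~\ref{thm2} to the
commutative algebra $R/I$ and subtracting an element of $R$, we may assume
that $f$ vanishes on $\Rep(R/I)$. Then $f_K \in (I + K)/K$ for every
cofinite ideal $K$. By Theorem~\ref{thm2} again, the pull-back of $f$ to
$\Rep S$ is given by some $s \in S$.

Let $K \subset R$ and $L \subset S$ be arbitrary cofinite ideals, and choose
$r \in I$ representing $f_{K \cap L}$. Then $f$ acts on $S/L$ both as $r$
and as $s$, so $s - r \in L$. Thus $s \in I + L$ for every $L$, and
Corollary~\ref{cor.AR}(b), applied to $S/I$, gives $s \in I \subset R$. If
we now take $L$ as in~\eqref{e.LK}, we get $s - r \in L \cap I \subset K$.
So $s$ represents $f_K$ for every $K$, that is, $f = s$.
\end{proof}

\section{Prime algebras of degree at least three} \label{sect.three}

Fix $n \ge 3$. We will construct two non-isomorphic finitely generated prime
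algebras of PI-degree $n$ with isomorphic matrix varieties. Put
\[ B = k[x,y], \quad B_x = B[x^{-1}], \quad B_y = B[y^{-1}], \quad
   H = B[x^{-1}, y^{-1}] . \]
The construction exploits the fact that $(xy)^{-1} \notin B_x + B_y$.

\numberedpar{\bf The algebras.}
Define subspaces of $\M_n(H)$ by
\begin{gather*}
E = \begin{pmatrix} B & B_x & B_y \\ 0 & B_x & 0 \\ 0 & 0 & B_y
    \end{pmatrix}, \qquad
E_u = \begin{pmatrix} B_x + B_y & H & H \\ B_x & B_x & H \\ B_y & H & B_y
    \end{pmatrix}, \\
E_t = \begin{pmatrix} B_x + B_y & H & H \\ B_x & y^{-1}B_x & H \\
    B_y & H & x^{-1}B_y \end{pmatrix},
\end{gather*}
where the third row and the third column each occur $n-2$ times. Then $E$ is
an algebra, generated by $x$, $y$, $x^{-1}e_{22}$, $y^{-1}e_{33}$ and the
matrix units that it contains. Multiplying columns of $E$ by rows of $E$
shows that
\[ E_u = Ee_{21}E + Ee_{31}E, \qquad
   E_t = E_u + Ey^{-1}e_{22}E + Ex^{-1}e_{33}E . \]
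Moreover $E_u E_u = \M_n(H)$, because each row of $E_u$ has an entry $H$ and
each entry contains $1$. Let $C = H[t,u]$ and $\ft = (t,u)C$. It follows
that
\[ R = E \oplus E_t\, t \oplus E_u\, u \oplus \M_n(\ft^2) \]
is a finitely generated subalgebra of $\M_n(C)$. Put
\[ w_1 = te_{11}, \quad w_2 = ue_{11}, \quad v_i = (xy)^{-1} w_i, \quad
   R_i = R \oplus kv_i \qquad (i = 1, 2) . \]
Note that $w_i \in R$ and $v_i \notin R$.

Let $\chi \colon R \lra k$ be the homomorphism that evaluates the
$(1,1)$-entry of the $E$-component at $x = y = 0$, and let
\[ \Sigma = e_{11}(E_t\, t \oplus E_u\, u) \oplus \M_n(\ft^2) \subset R . \]
Since $(xy)^{-1}(xB + yB) \subset B_x + B_y$, we have
\begin{equation} \label{e.sigma}
rv_i - \chi(r)v_i, \quad v_i r - \chi(r)v_i, \quad v_i^2 \ \in \ \Sigma
\qquad \text{for all } r \in R .
\end{equation}
So $R_1$ and $R_2$ are finitely generated algebras. They contain the
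non-zero ideal $\M_n(\ft^2)$ of $\M_n(C)$, and hence are prime of PI-degree
$n$.

\begin{lem} \label{lem.noniso}
The algebras $R_1$ and $R_2$ are not isomorphic.
\end{lem}

\begin{proof}
The center $Z_i$ of $R_i$ consists of the scalar matrices in $R_i$. As
$B_x \cap B_y = B$ and $y^{-1}B_x \cap x^{-1}B_y = (xy)^{-1}B$, we find
\[ Z_1 = B \oplus B\tfrac{t}{xy} \oplus Bu \oplus \ft^2, \qquad
   Z_2 = B \oplus \bigl(B\tfrac{t}{x} + B\tfrac{t}{y}\bigr) \oplus Bu
   \oplus \ft^2 . \]
The monomials other than $1$ in $Z_2$ span an ideal $\fn$ of codimension
one. None of $x, y, t/x, t/y, u$ is a product of two such monomials, so
$\dim \fn/\fn^2 \ge 5$.

On the other hand, $\dim \fn/\fn^2 \le 4$ for every ideal $\fn$ of
codimension one in $Z_1$. If $xy \notin \fn$, this follows from
$Z_1[(xy)^{-1}] = C$. If $xy \in \fn$, then
$\ft^2 = (xy)^2 \ft^2 \subset \fn^2$, and the algebra $Z_1/\ft^2$ is
generated by four elements.
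\end{proof}

\numberedpar{\bf Their matrix varieties.}
By~\eqref{e.sigma}, a point of $\Rep R_i$ is a pair $(\rho, \phi)$, where
$\rho \in \Rep R$ and the matrix $\phi$, the image of $v_i$, satisfies
\begin{equation} \label{e.rel}
\begin{gathered}
(\rho(r) - \chi(r))\,\phi = \rho(rv_i - \chi(r)v_i), \\
\phi\,(\rho(r) - \chi(r)) = \rho(v_i r - \chi(r)v_i), \qquad
\phi^2 = \rho(v_i^2)
\end{gathered}
\end{equation}
for all $r \in R$. We will solve these equations by a regular function of
$\rho$.

For a square matrix $a$, define a polynomial $p_a$ by
$\det(1 - sa) = 1 - s\,p_a(s)$. Given $\rho$ of dimension $d$, put
$a = \rho(x^{-1}e_{22})$, $b = \rho(y^{-1}e_{33})$, and
\[ \theta(\rho) = p_a(\rho(x))\, p_b(\rho(y)), \qquad
   f_i(\rho) = \theta(\rho)\rho(w_i) . \]
As $x$ and $y$ are central in $R$, the matrix $\theta(\rho)$ commutes with
$\rho(R)$.

\begin{lem} \label{lem.fi}
$f_i$ is a regular function on $\Rep R$, and $\phi = f_i(\rho)$
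satisfies~\eqref{e.rel}.
\end{lem}

\begin{proof}
Clearly $f_i$ is an equivariant morphism on each level. Multiplying the
Cayley--Hamilton equation of $a$ by $\rho(x^d e_{22})$ gives
$\rho(x)p_a(\rho(x))\rho(e_{22}) = \rho(e_{22})$. In the same way,
$\rho(y)p_b(\rho(y))\rho(e_{33}) = \rho(e_{33})$. Now
$w_1 = e_{12}e_{22}(te_{21}) = e_{13}e_{33}(te_{31})$, and similarly for
$w_2$. Hence
\begin{equation} \label{e.theta}
\rho(xy) f_i(\rho) = \rho(w_i) .
\end{equation}

Decompose $k^d$ into the joint generalized eigenspaces of $\rho(x)$ and
$\rho(y)$. They are $R$-submodules, stable under $f_i(\rho)$; let $V$ be one
of them. If $xy$ is invertible on $V$, then $V$ is a module over
$R[(xy)^{-1}] \supset R_i$, and by~\eqref{e.theta}, $f_i(\rho)$ acts on $V$
as $v_i$. So~\eqref{e.rel} holds on $V$.

Otherwise we claim that $\Sigma V = 0$. Write
$\Sigma = \Sigma_x + \Sigma_y$, where $\Sigma_x$ and $\Sigma_y$ are obtained
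by replacing the entry $B_x + B_y$ by $B_x$ and $B_y$, respectively. Then
$x\Sigma_x = \Sigma_x$ and $y\Sigma_y = \Sigma_y$. Say $x$ is nilpotent on
$V$; the case of $y$ is symmetric. Then $\Sigma_x V = 0$. If $y$ is also
nilpotent on $V$, then $\Sigma_y V = 0$. If $y$ is invertible on $V$, we use
that each element of $\Sigma$ is moved into $\Sigma_x$ by a power of $y$.
This proves the claim. Since $w_i \in \Sigma$, the operator $f_i(\rho)$ is
zero on $V$, and~\eqref{e.rel} holds on $V$ by~\eqref{e.sigma}.

This description of $f_i(\rho)$ on the generalized eigenspaces also shows
that $f_i$ respects direct sums.
\end{proof}

\begin{prop} \label{prop.iso}
There are mutually inverse regular maps between $\Rep R_1$ and $\Rep R_2$.
\end{prop}

\begin{proof}
Substitute $\phi = f_i(\rho) + \epsilon$ in~\eqref{e.rel}. By
Lemma~\ref{lem.fi}, the first two equations become
\[ \rho(r)\epsilon = \epsilon\rho(r) = \chi(r)\epsilon
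   \qquad \text{for all } r \in R . \]
As $\chi(w_i) = 0$, they imply $f_i(\rho)\epsilon = \epsilon f_i(\rho) = 0$,
and the third equation becomes $\epsilon^2 = 0$. These conditions on
$(\rho, \epsilon)$ do not depend on $i$. Hence
\[ (\rho, \phi) \mapsto \bigl(\rho,\ \phi - f_1(\rho) + f_2(\rho)\bigr) \]
is a regular map $\Rep R_1 \lra \Rep R_2$, and its inverse is obtained by
interchanging $f_1$ and $f_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(a) $\Rightarrow$ (b) follows from Remark~\ref{rem.ff}, and
(b) $\Rightarrow$ (c) from Lemma~\ref{lem.noniso} and
Proposition~\ref{prop.iso}. A prime algebra of PI-degree $\le 2$ embeds in
the $2 \times 2$-matrices over a field, so (c) $\Rightarrow$ (a) follows
from Theorem~\ref{thm.two}.
\end{proof}

\section{Rational maps in arbitrary characteristic} \label{sect.bir}

Let $G = \PGL_n$. For an irreducible $n$-variety $X$, let $k_n(X)$ be the
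central simple algebra of fractions of $k_n[X]$. As in~\cite{V}, a
$G$-variety is called generically free if the scheme-theoretic stabilizers
are trivial on a dense open subset. In characteristic zero the next result
is~\cite[Proposition 7.3 and Lemma 8.1]{RV}. The proof below uses only the
standard correspondence between central simple algebras and $G$-torsors.

\begin{prop} \label{prop.bir}
{\upshape(a)} For every irreducible $n$-variety $X$, the algebra $k_n(X)$
consists of all $G$-equivariant rational maps $X \dasharrow \M_n$.

\smallskip
{\upshape(b)} Every irreducible generically free $G$-variety is
equivariantly birational to an $n$-variety.
\end{prop}

\begin{proof}
For a central simple algebra $A$ of degree $n$ over a field $F \supset k$,
let $P_A$ be the affine $F$-scheme of $F$-algebra homomorphisms from $A$ to
$n \times n$-matrices. It is a $G$-torsor under conjugation, and every
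$G$-torsor over $F$ is of this form. In particular, $P_A$ is geometrically
integral. Since $G(k)$ is dense in $G(\overline{F})$, every $G(k)$-orbit in
$P_A(\overline{F})$ is dense. It follows that $F[P_A]$ has no non-zero
proper $G(k)$-stable ideal, and that $F(P_A)^{G(k)} = F$.

(a) Put $A = k_n(X)$ and $L = k(X)$, and let $F$ be the center of $A$. The
subring $k_n[X]$ spans $\M_n(L)$ over $L$, since its values at any point of
$X$ fill $\M_n$. Hence $F \subset L^{G(k)}$ and $A \otimes_F L = \M_n(L)$.
The inclusion $A \subset \M_n(L)$ defines a $G(k)$-equivariant homomorphism
$F[P_A] \lra L$. By the first paragraph it is injective, and its image
contains the coordinate functions of $X$. Thus
\begin{equation} \label{e.torsor}
k(X) \simeq F(P_A)
\end{equation}
equivariantly, and $L^{G(k)} = F$. The equivariant rational maps
$X \dasharrow \M_n$ are the invariants of $\M_n(L) = A \otimes_F L$, where
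$G(k)$ acts trivially on $A$. They therefore form the algebra
$A \otimes_F L^{G(k)} = A$.

(b) An irreducible generically free $G$-variety $Y$ has a dense invariant
open subset that is a $G$-torsor over a variety~\cite[Theorem 4.7]{BF}. The
generic fiber of this torsor is $P_A$ for some $A$ whose center $F$ is
finitely generated over $k$. By~\cite[Theorem II.1.2]{V}, every such $A$ is
isomorphic to $k_n(X)$ for an irreducible $n$-variety $X$.
By~\eqref{e.torsor}, $k(Y) \simeq F(P_A) \simeq k(X)$ equivariantly.
\end{proof}

\begin{cor}
In every characteristic, taking equivariant rational maps to $\M_n$ gives a
contravariant equivalence from irreducible generically free
$\PGL_n$-varieties, with dominant equivariant rational maps, to central
simple algebras of degree $n$ whose centers are finitely generated field
extensions of $k$.
\end{cor}

\begin{proof}
By~\cite[Theorem II.1.2]{V}, $X \mapsto k_n(X)$ is such an equivalence on
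the category of irreducible $n$-varieties and dominant rational maps with
components in $k_n(X)$. By Proposition~\ref{prop.bir}, this is a full
subcategory of the geometric category in the statement, and it meets every
isomorphism class.
\end{proof}

\end{document}
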